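# Lifetime of orbital Josephson dynamics in resonantly driven Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The few-mode description of the orbital Josephson effect has so far rested on a truncation of the Floquet basis and on simulations of small systems. We derive it from the full dynamics of one-dimensional bosons with contact interactions, without a momentum cutoff and with bounds independent of the atom number. Let ε measure the driving amplitude, detuning and mean-field interaction. In a generic box or threefold-symmetric ring, the fraction of atoms outside the Josephson modes stays $O(\varepsilon^2)$, and the Josephson energy is conserved to relative accuracy $O(\varepsilon)$, for times longer than any power of $1/\varepsilon$. A suitably chosen trap extends this to $\exp(c\varepsilon^{-1/3})$. For the flat ring, the $O(\varepsilon^2)$ bound holds up to times of order $\varepsilon^{-2}$, and a three-photon resonance shows that this range is optimal. In all these traps the few-mode model gives the single-particle density matrix with error $O(\varepsilon)$ over any fixed number of Rabi periods, whether or not the motion is chaotic.

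## I. Introduction

A weak periodic force tuned to a level spacing can transfer a macroscopic number of bosons between overlapping orbitals of one trap. Heimsoth *et al.* named this the orbital Josephson effect and described it by static two- and three-mode Hamiltonians [1,2]. In Ref. [2] they tested the truncation on a ring, with up to 40 atoms and for about seven Rabi periods. The error fell by half when the driving and the interaction were halved. The three-mode model has since been used to study many-body chaos over as many as 1000 Rabi periods [3].

The truncation is not protected by a gap, because absorbed photons can bring distant levels into resonance. Even in static double wells, two-mode models can fail in their nominal range of validity [4], and this failure has been traced to chaos [5]. Estimates of the many-body state in norm also deteriorate with the atom number $N$.

Two bodies of rigorous work are closest to this problem. Prethermalization theorems give very long lifetimes uniformly in system size [6], including for weak driving and for several incommensurate frequencies [7,8]. They assume bounded local couplings. Birkhoff normal forms treat continuum models at the classical level. Bambusi and Sacchetti justified the few-mode Gross-Pitaevskii dynamics in static multiple wells for exponentially long times [9]. Bernier and Grébert proved that low-mode occupations of the undriven nonlinear Schrödinger equation are almost conserved to all orders [10]. The Floquet-Magnus expansion has also recently been extended to unbounded operators [11]. To our knowledge, none of these results controls a driven quantum gas with contact interactions uniformly in $N$.

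Here we obtain such control. The iteration follows the scheme of Ref. [6], and the use of spectral asymptotics to bound infinitely many small denominators comes from Ref. [10]. The new ingredient is a pair of matrix norms that accommodates the delta interaction and is closed under the iteration. It exploits the sparseness of a quadratic spectrum, as do the classical low-regularity normal forms of Ref. [12].

Section II establishes the long-time conservation laws, and Section III gives traps to which they apply. Section IV treats the flat traps of Ref. [2]. Section V bounds the error of few-mode predictions. The appendices contain the norm estimates and the iteration.

## II. General concepts

### A. Rotating frame and few-mode Hamiltonian

Consider $N$ bosons on $[0,2\pi]$, with hard walls (box) or periodic boundary conditions (ring):

$$H_{\rm lab}(t)=\sum_i\big[h_i+V(x_i,t)\big]+\lambda\sum_{i<j}\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+U(x).\tag{1}$$

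The static potential $U\in L^2$ is real and has zero mean. The driving $V=\sum_{|l|\le L}V_l(x)e^{il\omega t}$ is real and is switched on suddenly at $t=0$. The levels of $h$ are $e_k=f_k+\delta_k$, where $f_k$ are the levels for $U=0$ and $\delta_k\to0$ as $|k|\to\infty$ [13,14].

- In the **box**, $f_k=k^2/8$ with $k\ge1$. The Josephson modes are $k=1,2$.
- On the **ring**, $f_k=k^2/2$ with $k\in\mathbb Z$. We take $U$ even and $2\pi/3$-periodic. Its lowest Bloch band gives $e_0<e_1=e_{-1}$, and these three levels are the Josephson modes.

All other modes are called *outer*. Let $e_\downarrow<e_\uparrow$ be the two Josephson energies, and put $\omega_0=e_\uparrow-e_\downarrow$ and $\omega=\omega_0+\Delta$. We assume

$$\sum_l\|V_l\|_\infty+|\lambda|(N-1)+|\Delta|\le\varepsilon .\tag{2}$$

The ratios of these three terms are free. Thus (2) includes the Rabi, chaotic, critical and self-trapped regimes of Ref. [2].

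The initial state is any normalized symmetric state whose kinetic energy per atom is below a fixed bound. It need not be condensed. Constants $C,c>0$ may depend on this bound, on $U$ and $L$, and on fixed parameters in the statements. They never depend on $N$, $\varepsilon$ or $t$. We always take $\varepsilon$ below a threshold of the same kind.

Let $P$ project one atom onto the Josephson modes, and let $Q=1-P$. The number and fraction of outer atoms are

$$N'=\sum_iQ_i,\qquad n'=\langle N'\rangle/N.$$

For a set $X$ of atoms, $P_X=\prod_{i\in X}P_i$, while $N'_X$ denotes the sum restricted to $X$. If $N_\uparrow$ counts the atoms in the upper Josephson level, then $\Psi=e^{i(\omega N_\uparrow+e_\downarrow N)t}\Psi_{\rm lab}$ evolves under

$$H(t)=H_0+B(t),\qquad H_0=\sum_iQ_i(h_i-e_\downarrow)\ge0,\qquad B(t)=\sum_{X,m}B_{X,m}e^{im\omega t}.\tag{3}$$

Here $B$ contains $-\Delta N_\uparrow$, the driving and the interaction. Each $B_{X,m}$ acts on one or two atoms, and $|m|\le d:=L+2$.

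The Josephson Hamiltonian is $H_J=\sum_XP_XB_{X,0}P_X$. Up to a function of $N-N'$, it is the effective Hamiltonian of Ref. [2]. For example, on the flat ring with

$$V=K_+\cos(x-\omega t)+K_-\cos(x+\omega t)\tag{4}$$

it is

$$\sum_\pm\Big[\frac{K_\pm}{2}\big(\hat a_\pm^\dagger\hat a_0+{\rm h.c.}\big)-\Delta\hat n_\pm\Big]-\frac{\lambda}{4\pi}\sum_{k=0,\pm}\hat n_k(\hat n_k-1).$$

### B. Dressed representation

Consider a process at harmonic $m$ that empties the outer modes $l_1,\dots,l_q$ and fills the outer modes $k_1,\dots,k_p$, with repetitions allowed. Put $\nu=p-q$ and $j=\sum f_{k_i}-\sum f_{l_i}$. The energy mismatch of the process is

$$\Omega=j+\sum_i\delta_{k_i}-\sum_i\delta_{l_i}-\nu e_\downarrow+m\omega_0 .\tag{5}$$

Define

$$\gamma_n=\inf\big\{|\Omega|:\ p,q,|m|\le n,\ (\nu,j,m)\ne(0,0,0)\big\}.$$

We call the trap *nonresonant* if $\gamma_n>0$ for every $n$. This is a property of the single-particle spectrum alone. The intended Josephson transition has $(\nu,j,m)=0$ and is not restricted.

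We will remove matrix elements from the Hamiltonian according to one of two rules:

- **Rule I** (nonresonant traps): remove those with $(\nu,j,m)\neq0$.
- **Rule II** (flat traps, $U=0$): remove those with $\Omega\ne0$.

To measure what remains, let $a,b$ label products of eigenmodes on $X$. Let $E_a$ be the corresponding eigenvalue of $H_{0,X}$, the part of $H_0$ acting on $X$. With $w(x)=1+|x|$, define for a matrix at harmonic $m$

$$\|A\|_-=\max\Big\{\sup_{a,z}\sum_b\frac{|A_{ab}|}{w(E_b-z)},\ \sup_{b,z}\sum_a\frac{|A_{ab}|}{w(E_a-z)}\Big\},\qquad \|A\|_+=\big\|\big(w(E_a-E_b+m\omega)A_{ab}\big)\big\|_- ,\tag{6}$$

where $z$ ranges over $\mathbb R$. For a permutation-symmetric family $A=(A_{X,m})$, representing the operator $\sum A_{X,m}e^{im\omega t}$, set

$$\|A\|_\pm=\sum_{X\ni1}\sum_m\|A_{X,m}\|_\pm=\frac1N\sum_{X,m}|X|\,\|A_{X,m}\|_\pm .$$

A family of *order* $n$ has $|X|\le n+1$ and $|m|\le dn$. Write $\mathcal E(\Phi)=1+\langle H_0\rangle_\Phi/N$. Appendix A shows that the $+$ norm of a matrix bounds its operator norm, and that

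$$\|B\|_-\le C\varepsilon,\qquad|\langle A\rangle_\Phi|\le N\|A\|_-\,\mathcal E(\Phi),\qquad\|[S,A]\|_-\le8(n_1+n_2)\|S\|_+\|A\|_-\tag{7}$$

for symmetric $\Phi$ and for $S,A$ of orders $n_1,n_2$. Appendix B then proves the following.

**Proposition 1.** *Fix one of the two rules. Suppose that its removable elements of order $n$ obey $|\Omega|\ge\gamma n^{-\tau}$ for all $n\le r$, where $\gamma>0$ and $\tau\ge0$. There is a constant $C_0$ such that the following holds whenever $q_r:=C_0\varepsilon r^{1+\tau}\le1/4$. There are periodic anti-Hermitian families $S_n(t)$ of order $n$ for which $\Phi=e^{S_r}\cdots e^{S_1}\Psi$ evolves under*

$$H_0+Z+R,\qquad Z=\sum_{n\le r}Z^{(n)},\qquad R=\sum_{n>r}R^{(n)}.$$

*The family $Z$ has no removable elements, and $Z^{(1)}$ is the retained part of $B$. With $\eta=(2q_r)^r$,*

$$\sum_n n\|S_n\|_+\le C\varepsilon,\qquad\sum_{n\ge i}n\|Z^{(n)}\|_+\le C\varepsilon^i\ \ (i=1,2,3),\qquad\sum_n n\|R^{(n)}\|_-\le C\varepsilon\eta .\tag{8}$$

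*The constants depend on $\gamma$ and $\tau$ but not on $r$.*

At order $n$, removable elements have $|\Omega|\ge\gamma_{dn}$ under Rule I and $|\Omega|\ge1/8$ under Rule II.

Two consequences hold under either rule. The first concerns the energy. The laboratory energy changes at a rate at most $C\varepsilon N$ and differs from $\langle H\rangle_\Psi$ by $O(N)$. Moreover, $\langle H_0+Z+R\rangle_\Phi$ differs from $\langle H\rangle_\Psi$ by at most $\sum_n\|\partial_tS_n\|_{\rm op}\le C\varepsilon N$. By (7) and (8), the expectations of $B$ and $Z+R$ are bounded by $C\varepsilon N\mathcal E$. Hence

$$\mathcal E(\Psi(t))+\mathcal E(\Phi(t))\le C(1+\varepsilon t).\tag{9}$$

The second concerns the outer fraction. Every symmetric state satisfies

$$\|N'_X\Phi\|\le|X|\sqrt{n'},\qquad\|(1-P_X)\Phi\|^2\le|X|\,n'.\tag{10}$$

Along the flow $e^{uS_n}$, the first inequality gives $|dn'/du|\le2\|S_n\|_+\sqrt{n'}$. Integrating and summing over $n$ yields

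$$\big|\sqrt{n'(\Phi)}-\sqrt{n'(\Psi)}\big|\le C\varepsilon.\tag{11}$$

### C. Long-time conservation laws

**Theorem 1.** *Let the trap be nonresonant and fix $\kappa>0$. For every $N$ and $0\le t\le\varepsilon^{-\kappa}$,*

$$\big|\sqrt{n'(t)}-\sqrt{n'(0)}\big|\le C\varepsilon,\qquad\big|\langle H_J\rangle_{\Psi(t)}-\langle H_J\rangle_{\Psi(0)}\big|\le CN\big[\varepsilon^2+n'(0)\big].\tag{12}$$

*If $\gamma_n\ge\gamma n^{-\tau}$ for all $n$, then (12) holds for $0\le t\le\exp\big(c\varepsilon^{-1/(1+\tau)}\big)$.*

*Proof.* Apply Proposition 1 with Rule I. For the first claim, fix an integer $r>2\kappa+2$ and use $\tau=0$, $\gamma=\gamma_{dr}$. For the second, take $r=\lfloor(4C_0\varepsilon)^{-1/(1+\tau)}\rfloor$, so that $\eta\le2^{-r}$. In both cases $\eta\le\varepsilon^2$, and the stated times satisfy $t\le\eta^{-1/2}$.

Let $F=\sum_{k\ \rm outer}f_k\hat n_k$. By Rule I, $Z$ is static and commutes with $N'$ and $F$. Therefore both $N'$ and

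$$Y=H_0-F+Z$$

commute with $H_0+Z=F+Y$. The operators $N'$ and $H_0-F$ are sums of bounded diagonal one-body terms, so their $+$ norms are $O(1)$. Only the commutators with $R$ contribute to the time derivatives, and (7)–(9) give

$$\Big|\frac{d}{dt}\langle N'\rangle_\Phi\Big|+\Big|\frac{d}{dt}\langle Y\rangle_\Phi\Big|\le CN\varepsilon\eta(1+\varepsilon t).$$

Both expectations thus change by at most $CN\varepsilon^2$ for $t\le\eta^{-1/2}$. With (11), this proves the first bound in (12).

Each term of $Z^{(1)}-H_J$ has a factor $1-P_X$ on both sides, and $|\langle H_0-F\rangle|\le CNn'$. Equations (8) and (10) therefore give

$$|\langle Y-H_J\rangle_\Phi|\le CN\big[n'(\Phi)+\varepsilon^2\big]\le CN\big[n'(0)+\varepsilon^2\big].$$

Finally, passing from $\Phi$ to $\Psi$ changes $\langle H_J\rangle$ by at most

$$\sum_n\|[S_n,H_J]\|_{\rm op}\le2N\|H_J\|_+\sum_n\|S_n\|_+\le CN\varepsilon^2.\qquad\blacksquare$$

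We call an initial state *well prepared* if $n'(0)=O(\varepsilon^2)$. For such states the Josephson energy, whose natural scale is $N\varepsilon$, is conserved to relative accuracy $O(\varepsilon)$.

Every state of the Josephson modes is well prepared. So is the interacting ground state, which was the initial state in the many-body simulations of Ref. [2]. To see this, let $u=\langle h_1-e_\downarrow\rangle$ in the ground state. Split off the component in which atoms 1 and 2 both occupy the lowest orbital. The remainder has squared norm and excitation energy of these two atoms at most $Cu$. By the form bound (A2), $\langle\delta(x_1-x_2)\rangle$ differs from its value in the pure condensate by at most $C(\sqrt u+u)$. The variational principle gives $u\le C\varepsilon(\sqrt u+u)$, and so $n'\le Cu\le C\varepsilon^2$.

## III. Example systems

Nonresonance can be checked one relation at a time. Suppose $\gamma_n=0$, and take a sequence of processes with $\Omega\to0$. Then $j\in\mathbb Z/8$ is bounded. Along a subsequence, $p,q,m,j$ are constant, and each mode index is either constant or divergent. Since $\delta_k\to0$, the limit is an exact relation

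$$G(U):=j-(\nu+m)e_\downarrow+me_\uparrow+\sum_{k\ \rm outer}c_k\delta_k=0,\qquad(\nu,j,m)\ne0,\tag{13}$$

with finitely many nonzero integers $c_k$.

There are countably many functions $G$. Each is real analytic in $U$, because the levels are simple in the box and simple within each parity sector on the ring [15]. We show below that none vanishes identically. By Baire's theorem, **the nonresonant potentials then form a dense $G_\delta$ set in both geometries**.

If $\nu=m=0$, then $G(0)=j\neq0$. It remains to treat $(\nu+m,m)\ne(0,0)$.

### A. Box with a corrugated floor

Take $U=s(\cos x+\sqrt2\cos2x)$. To first order in $s$, we have $\delta_1=-s/2$ and $\delta_2=-s/\sqrt2$, and all other shifts vanish. Thus

$$\frac{dG}{ds}\Big|_{s=0}=\frac{\nu+m-\sqrt2\,m}{2}\ne0 .$$

This trap is nonresonant for all but countably many real $s$, including arbitrarily small values.

### B. Ring with threefold symmetry

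Take $U=s\cos Mx$, where $M$ is a multiple of 3 larger than twice every $|k|$ in (13). Second-order perturbation theory gives $\delta_k=-s^2/(M^2-4k^2)+O(s^3)$. The coefficient of $s^2$ in $G$ is therefore

$$\frac{\nu+m}{M^2}-\frac{m}{M^2-4}-\sum_{k\ge2}\frac{c_k+c_{-k}}{M^2-4k^2}.$$

This rational function of $M$ has a pole at $0$ or at $2$. It is therefore nonzero for all sufficiently large $M$, and $G\not\equiv0$.

### C. Box with a stretched-exponential lifetime

We use the following inverse spectral theorem [13], rescaled to our interval. Every strictly increasing sequence $k^2/8+\delta_k$ with $\sum\delta_k^2<\infty$ is the Dirichlet spectrum of some real, zero-mean $U\in L^2$.

Put $\theta=2^{1/3}$, and choose $e_1=\theta/8$, $e_2=\theta^2/8$, and $e_k=k^2/8$ for $k\ge3$. Then

$$8\Omega=8j-(\nu+m)\theta+m\theta^2$$

is a nonzero algebraic integer whenever $(\nu,j,m)\ne0$. Its product with its two conjugates is a nonzero integer. If $|\Omega|\le1$ and $p,q,|m|\le n$, both conjugates are $O(n)$. Hence $\gamma_n\ge cn^{-2}$, and Theorem 1 holds up to $t=\exp(c\varepsilon^{-1/3})$.

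## IV. Orbital Josephson systems in flat traps

For $U=0$ all level spacings are commensurate, and Theorem 1 does not apply. We consider two systems from Ref. [2]: the ring with driving (4), and the box with $V=K\cos(x/2)\sin(\omega t+\varphi)$.

**Theorem 2.** *In either system, for every $N$, every well-prepared state and all $t\ge0$,*

$$n'(t)\le C\varepsilon^2e^{C\varepsilon^2t}.\tag{14}$$

*Proof.* Use Rule II with $r=6$. In the laboratory frame, $\Omega=0$ means that the change in kinetic energy equals the net number of absorbed photons times $\omega_0$.

At first order, the driving connects neighboring $k$ and is resonant only between Josephson modes. A collision conserves momentum, in the box for some choice of signs of the wave numbers. If it also conserves energy, it can only permute the two values of $|k|$. Hence $[Z^{(1)},N']=0$.

A second-order term on $p$ atoms contains at most $3-p$ factors of the driving. Suppose all $p$ atoms start in Josephson modes.

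- On the ring, the final state has $\sum k^2\le p+(3-p)=3$. It contains no outer atom.
- In the box, the final value of $\sum(k^2-1)$ is a multiple of 3 and is at most $3p+3(3-p)=9$. With an outer atom it would equal 8 or be at least 11.

Each term of $[Z^{(2)},N']$ therefore has a factor $1-P_X$ on both sides. Equations (7)–(10) now give, in the dressed state and for $t\le\varepsilon^{-3}$,

$$\frac{dn'}{dt}\le C\big[\varepsilon^2n'+\varepsilon^3\sqrt{n'}+\varepsilon\eta(1+\varepsilon t)\big]\le C\big(\varepsilon^2n'+\varepsilon^4\big).$$

Gronwall's inequality and (11) prove (14) in this range. At later times its right-hand side exceeds 1. ∎

At third order the counting argument fails on the ring, since three photons connect $k=\pm1$ with $k=\pm2$. This channel can remove a finite fraction of the gas.

**Proposition 2.** *On the flat ring, let $\lambda=0$ and $K_+=K_-=2\Gamma$, with all atoms initially in $k=0$. For small $\Gamma>0$ there is a detuning $\Delta=\Gamma/\sqrt6+O(\Gamma^2)$ such that*

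$$\sqrt{n'(t)}=\sqrt{\frac37}\,\Big|\sin\frac{8\Gamma^3t}{3\sqrt7}\Big|+O(\Gamma+\Gamma^4t).\tag{15}$$

*Proof.* It suffices to treat one atom. We use Floquet perturbation theory, as was done for ratchets in Ref. [16]. In the basis $e^{ikx-im\omega t}$, the Floquet operator has diagonal elements $(k^2-m)/2-m\Delta$. It couples $(k,m)$ to the four states $(k\pm1,m\pm1)$ with amplitude $\Gamma$.

Set $\Delta=y\Gamma$, and restrict to even parity and $|k|,|m|\le8$. At $\Gamma=0$ the kernel is spanned by the even states $|0\rangle,|1\rangle,|2\rangle$ with $m=k^2$. Each power of $\Gamma$ moves $k$ and $m$ by at most one. Vectors in the perturbed three-dimensional subspace therefore have components $O(\Gamma^4)$ at the cutoff. They solve the untruncated equation with residual $O(\Gamma^5)$, and the resulting error in the wave function is $O(\Gamma^5t)$.

Degenerate perturbation theory [15] gives a unitary map $1+O(\Gamma)$ and an effective Hermitian matrix, analytic in $(\Gamma,y)$:

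$$\mathsf M=\Gamma\begin{pmatrix}0&\sqrt2&0\\ \sqrt2&-y&0\\0&0&-4y\end{pmatrix}+O(\Gamma^2).$$

Counting steps in $m$ shows that $\mathsf M_{02}=O(\Gamma^4)$ and that $\mathsf M_{12}$ starts at third order. The four paths to $k=2$, listed by their momenta at $m=1,2,3,4$, are

$$(1,2,3,2),\quad(1,2,1,2),\quad(1,0,1,2),\quad(-1,0,1,2).$$

Their weights, the inverse products of the two intermediate energies, are $\tfrac13,-1,1,1$. Hence $\mathsf M_{12}=\tfrac43\Gamma^3+O(\Gamma^4)$.

At $y=1/\sqrt6$, the lower eigenvalue of the leading $2\times2$ block equals $-4y\Gamma$. Its eigenvector is $v=\sqrt{3/7}\,|0\rangle-\sqrt{4/7}\,|1\rangle$. In units of $\Gamma$, the two crossing levels have slopes $-4/7$ and $-4$ with respect to $y$. The implicit function theorem thus gives $y=1/\sqrt6+O(\Gamma)$ for which the lower eigenvalue of the exact block equals $\mathsf M_{22}$.

These two degenerate states have a coupling of magnitude $8\Gamma^3/(3\sqrt7)+O(\Gamma^4)$. The third state is detuned by an amount of order $\Gamma$. A rotation through an angle $O(\Gamma^2)$ removes its coupling, up to terms $O(\Gamma^5)$. The remaining two-level oscillation, with initial overlap $\sqrt{3/7}+O(\Gamma)$, gives (15). ∎

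Here $\varepsilon$ is proportional to $\Gamma$. Equation (15) shows that $n'/\varepsilon^2\to\infty$ for $\varepsilon^{-2}\ll t\ll\varepsilon^{-3}$. The range $t=O(\varepsilon^{-2})$ in which Theorem 2 gives $n'=O(\varepsilon^2)$ is therefore optimal over the parameter class (2). At $t=3\sqrt7\pi/(16\Gamma^3)$, a fraction $3/7+O(\Gamma)$ of the atoms has left the three Josephson modes. In particular, Theorem 1 is false without a condition on the trap.

## V. Accuracy in all dynamical regimes

Let $\rho(t)$ and $\rho_J(t)$ be the unit-trace single-particle density matrices of $\Psi(t)$ and of $e^{-iH_Jt}\Psi(0)$.

**Theorem 3.** *In a nonresonant trap, or in either system of Section IV, every well-prepared state satisfies*

$${\rm Tr}\,|\rho(t)-\rho_J(t)|\le C\varepsilon e^{C\varepsilon t}\qquad\text{for all }N\text{ and }t\ge0.\tag{16}$$

*Proof.* The bound is trivial for $t>\varepsilon^{-2}$. For earlier times use $r=6$. By Theorems 1 and 2 and Eq. (11), $n'\le C\varepsilon^2$ in both $\Psi$ and $\Phi$. The evolution under $H_J$ conserves $n'$. Since ${\rm Tr}|\rho-P\rho P|\le2\sqrt{n'}+n'$, it suffices to compare observables $O=N^{-1}\sum_io_i$ with $o=PoP$ Hermitian and $\|o\|_{\rm op}\le1$.

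We first need an estimate of Lieb-Robinson type, as used for mean-field bosons in Ref. [17]. Put $O(u)=e^{iH_Ju}Oe^{-iH_Ju}$. Define $O^X(u)$ in the same way after deleting from $O$ and $H_J$ all terms that touch $X$, and let

$$\ell(u)=\max_X\frac N{|X|}\,\|O(u)-O^X(u)\|_{\rm op}.$$

An operator $A_X$ on $X$ commutes with $O^X(u)$. Hence

$$\|[A_X,O(u)]\|_{\rm op}\le2\|A_X\|_{\rm op}\,|X|\,\ell(u)/N.\tag{17}$$

The deleted terms of $H_J$ have total norm at most $C\varepsilon|X|$, and each acts on at most two atoms. Duhamel's formula and (17) give $\ell(u)\le1+C\varepsilon\int_0^u\ell$. Thus $\ell(u)\le e^{C\varepsilon u}$.

Both $O(u)$ and $O^X(u)$ commute with every $P_i$ and with every one-atom term of $H_0$. Consequently

$$\frac d{ds}\langle O(t-s)\rangle_{\Phi(s)}=i\big\langle[Z-H_J+R,\,O(t-s)]\big\rangle_{\Phi(s)}.$$

In the term acting on $X$, replace $O$ by $O-O^X$. There are three contributions:

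- The terms of $Z^{(1)}-H_J$ vanish between two projectors $P_X$. By (10) they contribute at most $C\varepsilon\sqrt{n'}\,\ell$.
- The higher orders of $Z$ contribute at most $C\varepsilon^2\ell$, by (8) and (17).
- The remainder contributes at most $C\varepsilon\eta\,\mathcal E\ell$, by (8) and (A2).

The derivative is therefore bounded by $C\varepsilon^2e^{C\varepsilon(t-s)}$, and its integral by $C\varepsilon e^{C\varepsilon t}$. By (17), undoing the dressing at $s=0$ and $s=t$ costs at most $2[\ell(t)+\ell(0)]\sum_n\|S_n\|_+$, which obeys the same bound. ∎

The trace norm controls the eigenvalues, so (16) also bounds the error in the natural-orbital occupations. This includes fragmented states, for which the Gross-Pitaevskii equation fails. At fixed $\varepsilon t$ the bound is linear in the driving amplitude, in agreement with the halving of the error observed in Ref. [2].

## VI. Conclusions

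In a generic trap, a weakly driven gas stays in its Josephson modes and keeps its mean Josephson energy for times beyond every order of perturbation theory. This holds for any atom number, after a sudden switch-on, and regardless of chaos within the junction. The flat ring is an exception: a three-photon process can limit its lifetime to order $\varepsilon^{-3}$. A fixed generic corrugation with threefold symmetry closes that channel once the driving is weak enough.

The results are asymptotic and one-dimensional. We have not evaluated the constants at the amplitudes simulated in Ref. [2]. The density matrix itself is controlled only up to times of order $\varepsilon^{-1}\ln(1/\varepsilon)$, as one expects for chaotic motion. The time at which an interacting gas on the flat ring loses a finite fraction of its atoms remains open.

## Appendix A: Norms for the contact interaction

### 1. Products and forms

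The norms (6) do not increase when entries are deleted. They are unchanged when a matrix is extended by the identity to further atoms, because spectator energies only shift $z$.

Let $\mu=m\omega$ and $D_{ab}=w(E_a-E_b+\mu)|S_{ab}|$. Choosing $z=E_a+\mu$ or $z=E_b-\mu$ in (6) shows that all absolute row and column sums of $S$ are at most $\|S\|_+$. Schur's test then gives $\|S\|_{\rm op}\le\|S\|_+$. It also follows that the row part of $\|SA\|_-$ is at most $\|S\|_+\|A\|_-$.

For $AS$, the inequality $w(x+y)\le w(x)+w(y)$ gives

$$\sum_b\frac{|S_{cb}|}{w(E_b-z)}\le\frac1{w(E_c+\mu-z)}\sum_bD_{cb}\Big[\frac1{w(E_b-E_c-\mu)}+\frac1{w(E_b-z)}\Big]\le\frac{2\|S\|_+}{w(E_c+\mu-z)}.$$

Multiply by $|A_{ac}|$ and sum over $c$. The column parts follow by transposition. Hence

$$\|SA\|_-,\ \|AS\|_-\le2\|S\|_+\|A\|_- .\tag{A1}$$

For families, only overlapping sets $X_1,X_2$ contribute to a commutator. We assign their term to $X_1\cup X_2$, which has at most $n_1+n_2+1$ elements. Orders therefore add. Bounding the sum over overlapping pairs by $\sum_i\sum_{X_1\ni i}\sum_{X_2\ni i}$ gives the last inequality in (7).

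Put $\Lambda=1+H_{0,X}$. Schur's test with weights $\Lambda_a^{-1/2}$, together with $z=0$ in (6), gives

$$\|\Lambda^{-1/2}A\Lambda^{-1/2}\|_{\rm op}\le\|A\|_- .\tag{A2}$$

Since $\langle\Lambda\rangle\le|X|\mathcal E$ in a symmetric state, the second inequality in (7) follows.

The entries of $\Lambda^{1/2}S\Lambda^{-1/2}-S$ are bounded by $w(\mu)D_{ab}/\sqrt{\Lambda_a\Lambda_b}$. By (A2), a matrix with finite $+$ norm is therefore bounded on the form domain of $H_0$. The same holds for its adjoint.

### 2. The driving and the interaction

For $\alpha\ge1/8$ and real $x,z$, at most $C\sqrt R$ integers $k$ satisfy $|\alpha(k-x)^2-z|\le R$ when $R\ge1$. Summing over dyadic $R$ gives

$$\sup_{x,z}\sum_{k\in\mathbb Z}\frac1{w(\alpha(k-x)^2-z)}\le C.\tag{A3}$$

The one-atom energies $E_k$ differ from $f_k$ by a bounded amount. For one or two atoms we may thus use $f_k$ in (6), at the cost of a constant. By (A3), every one-body matrix with bounded entries has finite $-$ norm. This covers the driving and the detuning.

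Let $\chi_k$ be the flat eigenfunctions, and let $W^0$ be the matrix of $\delta(x_1-x_2)$ in their product basis. Its entries are bounded, and they vanish unless $k_1\pm k_2\pm k_3\pm k_4=0$ for some choice of signs. For fixed $(k_1,k_2)$, the allowed $(k_3,k_4)$ lie on at most eight lines of slope $\pm1$. On each line $f_{k_3}+f_{k_4}$ is a quadratic of the kind in (A3). Thus $\|W^0\|_-<\infty$.

Let $\phi_k$ be the eigenfunctions of $h$, and put $T_{lk}=\langle\chi_l|\phi_k\rangle$. We have $|T_{lk}|\le1$ and

$$|(e_k-f_l)T_{lk}|=|\langle\chi_l|U|\phi_k\rangle|\le C\|U\|_2.$$

So $w(f_l-f_k)T_{lk}$ is bounded, and $T$ and $T^\dagger$ have finite $+$ norm at harmonic zero. The interaction matrix in the eigenbasis of $h$ is $T_1^\dagger T_2^\dagger W^0T_1T_2$, which has finite $-$ norm by (A1).

The rotating frame only distributes these entries among finitely many harmonics. Each atom belongs to $N-1$ pairs, so (2) gives $\|B\|_-\le C_1\varepsilon$.

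## Appendix B: Construction of the dressed representation

We prove Proposition 1. Start from $A_0=B$, which has order 1. At step $n$, let $D_n$ be the removable part of the order-$n$ term of $A_{n-1}$. On each set $X$ and at each harmonic $m$, define

$$(S_n)_{ab}=\frac{(D_n)_{ab}}{E_a-E_b+m\omega}.$$

Both rules are invariant under $(a,b,m)\to(b,a,-m)$, so $S_n(t)$ is anti-Hermitian. By construction $[S_n,H_0]+i\partial_tS_n=-D_n$.

The denominator equals $\Omega+m\Delta$. For large $C_0$, the condition $q_r\le1/4$ ensures $|m\Delta|\le dr\varepsilon\le\gamma r^{-\tau}/2$. Therefore

$$\|S_n\|_+\le g\|D_n\|_-,\qquad g=1+2r^\tau/\gamma .$$

Multiplying the state by $e^{S_n}$ changes $H_0+A_{n-1}$ into $H_0+A_n$, where

$$A_n=A_{n-1}-D_n+G_n,\qquad G_n=\sum_{p\ge1}\Big[\frac{{\rm ad}_{S_n}^pA_{n-1}}{p!}-\frac{{\rm ad}_{S_n}^pD_n}{(p+1)!}\Big].\tag{B1}$$

Here ${\rm ad}_SA=[S,A]$, and all terms of $G_n$ have order greater than $n$.

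These are identities between quadratic forms. At fixed $N$, Appendix A shows that $S_n(t)$ is a trigonometric polynomial of operators bounded on the form domain and on its dual. The solution $\Psi(t)$ stays in that domain because $V$ is bounded and smooth in time.

To bound the series uniformly in $N$, weight the orders by $\|A\|_{\pm,x}=\sum_nx^n\|A^{(n)}\|_\pm$. From (7) and $ne^{-\sigma n}\le1/(e\sigma)$,

$$\|[S,A]\|_{-,xe^{-\sigma}}\le\frac8{e\sigma}\|S\|_{+,x}\|A\|_{-,x}.$$

Applying this $p$ times with $\sigma=1/(rp)$, and using $(p/e)^p\le p!$, gives

$$\frac1{p!}\|{\rm ad}_S^pA\|_{-,xe^{-1/r}}\le\big(8r\|S\|_{+,x}\big)^p\|A\|_{-,x}.\tag{B2}$$

Set $\bar\alpha=1/(128rg)$, $x_0=\bar\alpha/(C_1\varepsilon)$ and $x_n=x_0e^{-n/r}$. Define

$$\alpha_n=\|A_n\|_{-,x_n},\qquad\xi_n=\|D_n\|_{-,x_{n-1}},$$

and let $\beta_n$ be the norm at $x_n$ of the whole removable part of $A_n$. Then $\beta_0\le\alpha_0\le\bar\alpha$.

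Suppose inductively that $\alpha_{n-1}\le2\bar\alpha$. Then $\xi_n\le2\bar\alpha$ and $8rg\xi_n\le1/8$. Equations (B1) and (B2) give

$$\|G_n\|_{-,x_n}\le16rg\,\xi_n(\alpha_{n-1}+\xi_n)\le\xi_n/2.$$

The norm is additive over orders, and $D_n$ is the entire removable part at order $n$. Hence

$$\beta_n\le\beta_{n-1}-\xi_n/2,\qquad\alpha_n\le\alpha_{n-1}+\xi_n/2.$$

The sum $\alpha_n+\beta_n$ does not increase. Thus $\alpha_n\le2\bar\alpha$, which closes the induction.

Let $Z$ consist of the orders $n\le r$ of $A_r$, and let $R$ be the rest. Choose $C_0$ large enough that $1/x_r\le q_r$. The bounds just proved imply

$$\|A_r^{(n)}\|_-\le2\bar\alpha x_r^{-n}\le C\varepsilon q_r^{\,n-1},\qquad\|S_r\|_+\le2g\bar\alpha x_r^{-r}\le q_r^{\,r}.$$

The first $n$ steps do not depend on $r$, and later steps leave orders up to $n$ unchanged. We may therefore apply these bounds with $r$ replaced by any $n\le r$:

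$$\|Z^{(n)}\|_-\le C\varepsilon q_n^{\,n-1},\qquad\|S_n\|_+\le q_n^{\,n}.$$

Retained entries of order $n$ satisfy $|E_a-E_b+m\omega|\le Cn$. Under Rule I this difference is a sum of at most $2n+2$ bounded shifts $\pm\delta_k$. Under Rule II it equals $m\Delta$. Consequently $\|Z^{(n)}\|_+\le Cn\|Z^{(n)}\|_-$.

For $i\le n\le r$ we have $q_n^{\,n-1}\le(C_0\varepsilon n^{1+\tau})^{i-1}4^{i-n}$. Summing over $n$ gives the first two bounds in (8). The third follows from $\sum_{n>r}nq_r^{\,n-1}\le Crq_r^{\,r}\le C\eta$. ∎

## References

[1] M. Heimsoth, C. E. Creffield, L. D. Carr and F. Sols, arXiv:1112.5046.

[2] M. Heimsoth, D. Hochstuhl, C. E. Creffield, L. D. Carr and F. Sols, *Effective Josephson dynamics in resonantly driven Bose-Einstein condensates*, arXiv:1307.0073.

[3] M. A. Valdez, G. Shchedrin, F. Sols and L. D. Carr, arXiv:1810.00260; see also M. A. Valdez *et al.*, arXiv:1612.07716.

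[4] K. Sakmann, A. I. Streltsov, O. E. Alon and L. S. Cederbaum, Phys. Rev. Lett. **103**, 220601 (2009).

[5] S. Ray, D. Cohen and A. Vardi, arXiv:1908.01987.

[6] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); see also T. Mori, T. Kuwahara and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).

[7] W. De Roeck and V. Verreet, arXiv:1911.01998.

[8] D. V. Else, W. W. Ho and P. T. Dumitrescu, arXiv:1910.03584; M. Gallone and B. Langella, arXiv:2306.14022.

[9] D. Bambusi and A. Sacchetti, arXiv:math-ph/0609083.

[10] J. Bernier and B. Grébert, arXiv:2102.09852.

[11] D. Burgarth, R. Hillier, D. Lonigro and L. Richter, arXiv:2605.23734.

[12] Z. Guo, S. Kwon and T. Oh, Commun. Math. Phys. **322**, 19 (2013); J. Bernier, B. Grébert and T. Robert, arXiv:2305.05236.

[13] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory* (Academic Press, 1987), Chaps. 2 and 6.

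[14] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. II and VII.

[16] M. Heimsoth, C. E. Creffield and F. Sols, arXiv:1003.5868.

[17] L. Erdős and B. Schlein, J. Stat. Phys. **134**, 859 (2009).
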